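\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sw}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\dm}{\,d\mathfrak m_s}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Landau approximation to all orders]{Boltzmann equation with cutoff Rutherford cross section: large data and Landau approximation to all orders}
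\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Boltzmann equation on the torus with the Rutherford cross section cut off at deviation angles of size $\ep$. For small $\ep$ and small Gaussian-tailed perturbations of a Maxwellian, He and Zhou constructed global solutions which stay within $O(|\ln\ep|^{-1})$ of the Landau solution. We improve this in four ways. (i) Global well-posedness near Maxwellian holds for polynomial tails and uniformly for all $0\le\ep\le1/2$, with time decay. (ii) The solution has an expansion to every order in $|\ln\ep|^{-1}$, uniformly in time. (iii) For small $\ep$, global existence and the expansion hold for every Schwartz datum whose Landau solution is global and relaxes to equilibrium. This covers all spatially homogeneous Schwartz data, of any size, and their small inhomogeneous perturbations. (iv) The error of the Landau approximation is exactly of order $|\ln\ep|^{-1}$ for each such non-equilibrium datum with a suitable Gaussian bound.
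\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\noindent{\sl AMS Subject Classification (2020):} 35Q20, 35C20, 82C40.

\section{Introduction}
This paper determines how accurately the Landau equation approximates the Boltzmann equation with Coulomb interaction over an infinite time interval. We start from the two equations and the known results.

\subsection{Review of the Landau approximation}
\subsubsection{The equations}
For $x\in\T^3=[-\pi,\pi]^3$ and $v\in\R^3$ consider
\begin{equation}\label{eq}
\pa_tF+v\cdot\na_xF=Q^\ep(F,F),\qquad F|_{t=0}=F_0\ge0 .
\end{equation}
For $0<\ep\le1/2$ put $\lambda=|\ln\ep|^{-1}$. As in \cite{HZ}, the Boltzmann operator is
\[
Q^\ep(g,h)=\lambda\int_{\R^3\times\mathbb S^2}\frac{1_{\ep\le\sin(\theta/2)\le1/\sqrt2}}{|z|^3\sin^4(\theta/2)}\,(g'_*h'-g_*h)\,dv_*d\sigma ,
\]
where $z=v-v_*$, $\cos\theta=\sigma\cdot z/|z|$, $v'=\frac12(v+v_*+|z|\sigma)$ and $v_*'=v+v_*-v'$. For $\ep=0$ we put $\lambda=0$ and take the Landau operator
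\[
Q^0(g,h)=A[g]:\na^2h+16\pi^2gh,\qquad A[g]=\big(2\pi|z|^{-1}\Pi(z)\big)*g,
\]
with $\Pi(z)$ the projection onto $z^\perp$. Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$. We call $F_0$ \emph{normalized} if $F_0\ge0$ and $u=F_0-\mu$ satisfies
\begin{equation}\label{mom}
\int_{\T^3\times\R^3}(1,v,|v|^2)\,u\,dxdv=0 .
\end{equation}
This condition is preserved by \eqref{eq}.

\subsubsection{Known results}
Alexandre and Villani \cite{AV04} justified the limit $\ep\to0$ for renormalized solutions. Local-in-time rates were obtained by Godinho \cite{God} in the homogeneous case and by He and Yang \cite{HY} in the inhomogeneous case. For the error at the level of operators see \cite{GH,Zhou}.

The closest result to ours, and to our knowledge the best global one for this kernel, is Theorem 1.1 of He and Zhou \cite{HZ}. They assume that $\mu^{-1/2}(F_0-\mu)$ is small in a weighted $H^4$ space and that $\ep$ is small. They prove global existence, propagation of $H^N$ regularity for $\ep$ below a threshold which may depend on $N$ and on the weight, and the bound $F^\ep-F^0=O(\lambda)$ in $H^N$, uniformly in time, for data in $H^{N+3}$.

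Later global results on grazing limits \cite{DHYZ,YZ} concern non-cutoff kernels and also stay near Maxwellian. For the Landau equation alone, the theory near Maxwellian is due to Guo \cite{Guo}, and for polynomial tails to Carrapatoso and Mischler \cite{CM}. Guillen and Silvestre \cite{GS} proved that its homogeneous solutions never blow up; see \cite{ISV} for the Boltzmann counterpart.

\subsection{Mathematical problems}
We ask whether the smallness of $\ep$, the smallness of the data and the Gaussian tails are needed, whether the order $\lambda$ is attained, and what the further terms are.

To formulate the last question, put $s=\sin(\theta/2)\in(0,1/\sqrt2]$ and let $\E$ be the average over the azimuth $\varphi$ of $\sigma$ around $z$. Since $d\sigma=4s\,ds\,d\varphi$,
\begin{equation}\label{Qs}
Q^\ep=\int Q_s\,d\nu^\ep(s),\qquad Q_s(g,h)=\frac{8\pi}{s^2}\int_{\R^3}\E(g_*'h'-g_*h)\frac{dv_*}{|z|^3},\qquad d\nu^\ep=\lambda1_{[\ep,1/\sqrt2]}\frac{ds}s .
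\end{equation}
The mass of $\nu^\ep$ is $1-\lambda\ln\sqrt2\in[\frac12,1]$. Hence
\begin{equation}\label{R}
Q^\ep=Q^0+\lambda\cR^\ep,\qquad \cR^\ep=\int_\ep^{1/\sqrt2}(Q_s-Q^0)\frac{ds}s-(\ln\sqrt2)\,Q^0 .
\end{equation}
We shall see that $\cR:=\cR^0$ is well defined. Starting from the Landau solution $F^{(0)}=F^0$, we define correctors $F^{(n)}$, $n\ge1$, by the linear, $\ep$-independent equations
\begin{equation}\label{corr}
(\pa_t+v\cdot\na_x)F^{(n)}=\sum_{i+j=n}Q^0(F^{(i)},F^{(j)})+\sum_{i+j=n-1}\cR(F^{(i)},F^{(j)}),\qquad F^{(n)}|_{t=0}=0 .
\end{equation}

\subsection{Main results}
We write $\|u\|_{N,k}^2=\sum_{|\alpha|\le N}\|\jb v^k\pa^\alpha_{x,v}u\|^2_{L^2}$ for the norm of $H^N_k$, and $\Sw$ for the Schwartz class on $\T^3\times\R^3$.

\begin{thm}\label{T1}
There are universal constants $K_0\ge k_0>0$ and $\delta_0,C_0>0$ with the following property. Let $0\le\ep\le1/2$, and let $F_0$ be normalized with
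\begin{equation}\label{small}
\|F_0-\mu\|_{4,K_0}<\delta_0 .
\end{equation}
\begin{enumerate}
\item {\bf(Global well-posedness)} Equation \eqref{eq} has a unique nonnegative solution $F^\ep$ in the space $L^\infty_{loc}([0,\infty);H^4_{k_0})$, and $\sup_t\|F^\ep-\mu\|_{4,k_0}\le C_0\|F_0-\mu\|_{4,K_0}$.
\item {\bf(Propagation of regularity and decay)} For all $N\ge4$ and $k,q\ge0$ there is $K=K(N,k,q)$ such that, if $\|F_0\|_{N,K}\le M$, then
\[
\|F^\ep(t)-\mu\|_{N,k}\le C(N,k,q,M)\,(1+t)^{-q}\|F_0-\mu\|_{N,K}.
\]
\end{enumerate}
\end{thm}

\begin{defi}
A normalized $F_0\in\Sw$ is \emph{admissible} if the Landau equation has a nonnegative solution $F^0\in C^1([0,\infty);\Sw)$ with datum $F_0$, and $F^0(t)\to\mu$ in $\Sw$ as $t\to\infty$.
\end{defi}

\begin{thm}\label{T2}\
\begin{enumerate}
\item {\bf(Admissible data)} A normalized $F_0\in\Sw$ is admissible if it satisfies \eqref{small}, or if it is independent of $x$, or if it is sufficiently close in $H^4_{K_0}$ to an admissible datum.
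\item {\bf(Global asymptotic expansion)} Let $F_0$ be admissible. Then \eqref{corr} has unique solutions in $C^1([0,\infty);\Sw)$. There is $\ep_1>0$ such that for $0<\ep\le\ep_1$ equation \eqref{eq} has a unique nonnegative solution $F^\ep\in C^1([0,\infty);\Sw)$. For all $J\ge0$, $N\ge4$ and $k,q\ge0$,
\begin{equation}\label{exp}
\Big\|F^\ep(t)-\sum_{j=0}^J\frac{F^{(j)}(t)}{|\ln\ep|^{j}}\Big\|_{N,k}\le\frac{C}{|\ln\ep|^{J+1}(1+t)^{q}},
\end{equation}
with $C$ independent of $t\ge0$ and $\ep\in(0,\ep_1]$.

Under \eqref{small} one can take $\ep_1=1/2$, and $C$ depends on $F_0$ only through a bound for $\|F_0\|_{N+3J+3,K}$, with $K=K(J,N,k,q)$. In that case \eqref{exp} only requires this norm to be finite.
\item {\bf(Exact order of the error)} Let $F_0\ne\mu$ be admissible, with $F_0\le C\mu^\vartheta$ for some $\vartheta>1/2$. Then for all $N,k\ge0$,
\[
\lim_{\ep\to0}\ |\ln\ep|\,\sup_{t\ge0}\|F^\ep(t)-F^0(t)\|_{N,k}=\sup_{t\ge0}\|F^{(1)}(t)\|_{N,k}\in(0,\infty).
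\]
\end{enumerate}
\end{thm}

\begin{rmk}
Since $\|\mu^{1/2}f\|_{4,K_0}\lesssim\|f\|_{4,0}$, the hypothesis of \cite{HZ}, with a small enough constant, implies \eqref{small}. For $J=0$, \eqref{exp} gives their rate with the same number of derivatives on the datum. Our hypotheses and conclusions both use polynomial weights; we do not reprove their bounds with the weight $\mu^{-1/2}$. Their norm dominates $L^2$, so Theorem \ref{T2}(3) shows that their rate is optimal in that norm too.
\end{rmk}

\begin{rmk}
The exponents $K_0,K$ are large and not optimized. We do not claim that the series converges, or that every normalized Schwartz datum is admissible. The latter would settle global regularity for the inhomogeneous Landau equation.
\end{rmk}

\subsection{Main difficulties}
\begin{itemize}
\item[{\bf(D1).}] The singularity $|z|^{-3}$ produces in $Q^\ep(g,h)$ a local term $\kappa gh$ with $\kappa>0$, which is present at the top order of every energy estimate. The symbol gained in \cite{HZ} is bounded for fixed $\ep$, so it absorbs such terms only when $\ep$ is small.
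\item[{\bf(D2).}] A large solution may vanish on open sets, so there is no dissipation to absorb commutators.
\item[{\bf(D3).}] With polynomial weights the linearized operator is not symmetric, and its dissipation degenerates like $\jb v^{-3}$. Yet \eqref{exp} requires a stability estimate which is uniform in $t$ and $\ep$.
\end{itemize}

\subsection{Ideas and strategies}
We estimate $Q_s$ for one angle at a time. The measure $|z|^{-3}dz$ is dilation invariant, so all the collisional changes of variables preserve it (Lemma \ref{rect}).

For {\bf(D1)}, we observe that the same singularity gives the \emph{unbounded} symbol $s^{-2}\ln(1+s^2|\xi|^2)\ge\ln(1+|\xi|^2)$ at every angle. A Fourier multiplier in the spirit of kinetic hypoellipticity \cite{Bou} transfers this compactness to the $x$ variable.

For {\bf(D2)}, we use the sign of the solution, as in \cite{HZ}, and integrate the leading commutator by parts. This device is classical for degenerate parabolic equations; see \cite{HST} for the Boltzmann equation.

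For {\bf(D3)}, we obtain linear decay from a splitting of the type used in \cite{Caf,GMM,CM}, a compensating function \cite{Kaw} and the spectral gap of \cite{HZ}. High norms are first allowed to grow polynomially and are then recovered by interpolation, as in \cite{TV,SG}.

Finally, we show that $F^{(1)}\equiv0$ would force $F^0-\mu$ to decay no faster than $t^{-2}$. This yields the lower bound.

\subsection{Notations, function spaces and organization of the paper}
\begin{itemize}
\item $W_k=\jb v^k=(1+|v|^2)^{k/2}$. For the time variable, $\jb t=1+t$. The $L^2$ products in $v$ and in $(x,v)$ are $\jb{\cdot,\cdot}$ and $(\cdot,\cdot)$.
\item $|h|_{n,k}$ is the norm of $H^n_k(\R^3_v)$. For fractional $n$ the norms $|\cdot|_{n,k}$ and $\|\cdot\|_{n,k}$ are defined by $\jb D^nW_k$. We use freely the standard interpolation inequalities in the pair $(n,k)$.
\item We fix $r=15/4$. Then $\|W_ku\|_{L^\infty}\lesssim\|u\|_{r,k}$.
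\item $\cX^N$ is the space with seminorms $\sup_{t\ge0}\jb t^q\|u(t)\|_{N,k}$, $k,q\ge0$.
\item Implicit constants may depend on the indices of the norms, but not on $s$ or $\ep$. Functions are Schwartz unless stated otherwise.
\end{itemize}
Sections 2--5 contain the linear and trilinear estimates. We prove them for $\ep>0$; by \eqref{Rb} those used in Section 6 pass to $\ep=0$. Section 6 proves the theorems. The Appendix treats local existence and homogeneous data.

\section{Coercivity estimate}
\subsection{Elementary results}
Put $\bar s=\sqrt{1-s^2}$. The points $v,v',v_*,v'_*$ are consecutive vertices of a rectangle, with $|v'-v|=s|z|$ and $|v_*'-v|=\bar s|z|$. For $0\le\tau\le1$ let
\[
v_\tau=v+\tau(v'-v),\qquad v_{*\tau}=v_*+\tau(v_*'-v_*),\qquad d\mathfrak m_s=\frac{8\pi}{s^2|z|^3}\,dv\,dv_*\frac{d\varphi}{2\pi}.
\]

\begin{lem}\label{rect}
The measure $\mathfrak m_s$ is invariant under $(v,v_*)\leftrightarrow(v',v_*')$ and under $(v,v')\leftrightarrow(v_*,v_*')$. Let $p,\tilde p$ be two different points among the $v_\tau,v_{*\tau}$. The image of $\mathfrak m_s$ under $(p,\tilde p)$ is $8\pi s^{-2}|p-\tilde p|^{-3}dp\,d\tilde p$. Given $(p,\tilde p)$, the rectangle is uniformly rotated about the line through them.
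\end{lem}
\begin{proof}
The rectangle is the image of a fixed one under $y\mapsto v+\rho Oy$, with $\rho=|z|$ and $O\in SO(3)$. In these coordinates $d\mathfrak m_s=32\pi^2s^{-2}dv\,\frac{d\rho}\rho\,dO$, where $dO$ is the Haar probability. This is unchanged if we move the base point, multiply $\rho$ by a constant, or multiply $O$ on the right by a rotation. Since $p-\tilde p=\rho Oy_0$ for a fixed $y_0\neq0$, all the claims follow.
\end{proof}

Let $p_1,p_2$ be among the $v_\tau$ and $\tilde p$ among the $v_{*\tau}$. Then $|p_i-\tilde p|\sim|z|$. The Cauchy--Schwarz inequality with weight $|g(\tilde p)|$ gives
\begin{equation}\label{basic}
s^2\int|z|^j|g(\tilde p)h(p_1)f(p_2)|\dm\lesssim N_j(g)|h|_{L^2}|f|_{L^2},\qquad N_j(g)=\sup_v\int|v-w|^{j-3}|g(w)|dw .
\end{equation}
By H\"older's inequality and $H^{3/4}\subset L^4$, we have $N_1(g)\lesssim|g|_{3/4,0}$, $N_2(g)\lesssim|g|_{0,1}$ and $N_3(g)\lesssim|g|_{0,2}$.

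Next is the cancellation lemma of \cite{ADVW,AV02} in our setting.

\begin{lem}\label{canc}
Let $\kappa_s=-32\pi^2s^{-2}\ln\bar s=16\pi^2+O(s^2)$. Then $\int g_*(f'-f)\dm=\kappa_s\int gf\,dv$, and
\begin{equation}\label{weak}
\jb{Q_s(g,h),f}=\int g_*h(f'-f)\dm=\int g_*'(h'-h)f\dm+\kappa_s\int ghf\,dv .
\end{equation}
\end{lem}
\begin{proof}
By Lemma \ref{rect},
\begin{equation}\label{shell}
\int_{|z|>\eta}g_*(f'-f)\dm=\int_{|z|>\eta}(g_*'-g_*)f\dm=\frac{8\pi}{s^2}\iint_{\bar s\eta<|v-w|\le\eta}\frac{g(w)f(v)}{|v-w|^3}\,dvdw .
\end{equation}
The last kernel has mass $\kappa_s$. Let $\eta\to0$. For \eqref{weak}, use the symmetry of $\mathfrak m_s$ and the splitting $g_*'h'-g_*h=g_*'(h'-h)+(g_*'-g_*)h$.
\end{proof}

Let $\Omega_1=\{s\jb{v_*}\le\jb v\}$ and let $\Omega_2$ be its complement. The set $\Omega_1$ contains $\{|v_*|\le1\}$ and $\{|z|\le1/4\}$. We always have
\begin{equation}\label{vp}
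\jb{v'}\le\jb v+s|z|\le2\jb v+s\jb{v_*}.
\end{equation}

\begin{lem}\label{tail}
With an absolute constant $C$,
\[
\int_{\Omega_2}|h\,g_*f'|\dm\le Cs^{-2}|h|_{L^1}|g|_{0,-3/2}|f|_{0,-3/2}.
\]
\end{lem}
\begin{proof}
On $\Omega_2$ we have $|v-v_*|\ge\jb{v_*}/4$, and by \eqref{vp} also $|v-v'|=s|z|\ge\jb{v'}/12$. Apply Cauchy--Schwarz with weight $|h(v)|$, and then Lemma \ref{rect} to the pairs $(v,v_*)$ and $(v,v')$.
\end{proof}

\subsection{Gain of weight}
In the rest of this section $G=\mu+g\ge0$, $W=W_k$, and
\[
D_s(h)=\int_{\Omega_1}G_*W'^2(h'-h)^2\dm,\qquad\mathcal G_k=\big(|W_3g|_{L^\infty}|h|_{0,k}+|g|_{0,k}|h|_{0,2}\big)|h|_{0,k}.
\]

\begin{prop}\label{weight}
There are absolute constants $c_0>0$ and $k_*\ge6$ such that for $k\ge k_*$,
\[
\jb{Q_s(G,h)+Q_s(h,\mu),W^2h}\le-\tfrac12D_s(h)-c_0|h|^2_{0,k-3/2}+C_k|h|_{0,k-5/2}|h|_{0,k-3/2}+C_k\mathcal G_k .
\]
\end{prop}
\begin{proof}
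Call a term harmless if it is bounded by the last two terms.

{\it Step 1: Decomposition of $\jb{Q_s(G,h),W^2h}$.} By \eqref{weak} we must integrate against $G_*d\mathfrak m_s$ the expression
\[
h(W'^2h'-W^2h)=\tfrac12\big((W^2h^2)'-W^2h^2\big)-\tfrac12W'^2(h'-h)^2+\tfrac12h^2(W'^2-W^2).
\]
The first term gives $\frac12\kappa_s\int GW^2h^2$, which is harmless. On $\Omega_2$ the other two add up to at most $W'^2|hh'|\le(3s)^kW_*|h|W'|h'|$. By Lemma \ref{tail} they contribute at most $C_k|h|_{L^1}|G|_{0,k}|h|_{0,k-3/2}$, which is harmless. On $\Omega_1$ the second term gives $-\frac12D_s(h)$.

{\it Step 2: The third term on $\Omega_1$.} We use a Povzner-type estimate. For a suitable origin of $\varphi$,
\[
\jb{v'}^2=\bar s^2\jb v^2+e,\qquad e=s^2\jb{v_*}^2+2s\bar s|v\times v_*|\cos\varphi .
\]
On $\Omega_1$ we have $|e|\lesssim s\jb v\jb{v_*}\le\jb v^2$, and $\E e=s^2\jb{v_*}^2$. Taylor's formula and $\bar s^{2k}-1\le-s^2$ give
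\[
\E(W'^2-W^2)\le s^2W^2\big(-1+C_k\jb v^{-2}\jb{v_*}^2\big).
\]
We use this for $|z|\ge1$. For $|z|<1$, the identity $\E(v'-v)=-s^2z$ gives $|\E(W'^2-W^2)|\le C_ks^2|z|W^2$. As $G\ge0$, the term is at most $4\pi\int W^2h^2\,b[G]\,dv$, where
\[
b[G](v)=-\int_{\Omega_1,\,|z|\ge1}\frac{G_*}{|z|^3}dv_*+\frac{C_k}{\jb v^2}\int_{|z|\ge1}\frac{G_*\jb{v_*}^2}{|z|^3}dv_*+C_k\int_{|z|<1}\frac{G_*}{|z|^2}dv_* .
\]
Now $|b[g]|\le C_k|W_3g|_{L^\infty}$. Keeping only $|v_*|\le1$ in the first integral, we also get $4\pi b[\mu]\le-2c_0\jb v^{-3}+C_k\jb v^{-5}$, with $c_0$ independent of $k$.

{\it Step 3: Estimate of $\jb{Q_s(h,\mu),W^2h}$.} By \eqref{weak}, up to a harmless term this is
\[
\int h_*(\mu-\mu')W'^2h'\dm .
\]
On $\{s|z|\le1\}$ expand $\mu$ at $v'$. The linear term has mean zero given $(v_*,v')$. The remainder contributes an integrand bounded by $C_ks^2|z|^2|h_*|\jb{v'}^{-2}|h'|$. The same bound holds trivially on $\{s|z|>1,\ \jb{v'}\le10\jb v\}$. By Lemma \ref{rect} its integral is at most $C_kN_2(h)|h|_{L^2}$, which is harmless.

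On the remaining set $\jb{v'}>10\jb v$. There $|\mu-\mu'|\le\mu$, and \eqref{vp} shows that we are in $\Omega_2$ and that $\jb{v'}\le\frac54s\jb{v_*}$. Lemma \ref{tail} bounds this part by $Cs^{-2}(\frac54s)^k|h|^2_{0,k-3/2}$ with $C$ absolute. Since $\frac54s<0.9$, this is at most $c_0|h|^2_{0,k-3/2}$ for $k\ge k_*$.
\end{proof}

\subsection{Gain of regularity}
Define
\[
m_s(\xi)=\frac{\jb\xi}{\jb{s\xi}},\qquad m(\xi)^2=\int m_s(\xi)^2d\nu^\ep(s),\qquad[h]_k=|m(D)W_kh|_{L^2},
\]
with $m=\jb\xi$ when $\ep=0$. Then $1\lesssim m\le\jb\xi$ and $|\na^jm|\le C_jm$. Also let $\mathfrak l(\xi)^2=\ln(1+|\xi|^2)$.

\begin{thm}\label{coer}
For each $k\ge k_*$ there are $\chi\in C_c^\infty(\R^3)$ and $c,C,\delta_k>0$ such that
\begin{equation}\label{co}
\jb{Q^\ep(G,h)+Q^\ep(h,\mu),W^2h}\le-c|h|^2_{0,k-3/2}+C|\chi h|_{L^2}^2+C\mathcal G_k .
\end{equation}
If $|g|_{L^\infty}\le\delta_k$, one may add $-c[h]^2_{k-3/2}-c|\mathfrak l(D)(\chi h)|^2_{L^2}$ to the right side. If $g=0$, then \eqref{co} also holds for the kernel restricted to $|z|>\eta$, uniformly in $0<\eta\le1$.
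\end{thm}
\begin{proof}
Integrating Proposition \ref{weight} against $\nu^\ep$ gives \eqref{co}, if $\chi=1$ on a large ball. The restriction to $|z|>\eta$ changes its proof only by replacing the harmless terms containing $\kappa_s$ by their averages \eqref{shell}, which are still harmless.

Let $\chi$ be supported in $B_\rho$, and choose $\delta_k$ so that $G\ge\mu/2$ on $B_{\rho+2}$. It remains to bound the two new terms by $\int D_s(h)d\nu^\ep+|h|^2_{0,k-3/2}$.

{\it Step 1: The logarithm.} Keep only $|z|\le1/4$ and $|v|\le\rho+1$ in $D_s$, and use Lemma \ref{rect} for $(v,v')$. Since $|\chi(v+sz)-\chi(v)|\lesssim s|z|$,
\begin{align*}
D_s(h)+|h|^2_{L^2}&\gtrsim s^{-2}\int_{|z|\le1/4}|(\chi h)(\cdot+sz)-\chi h|_{L^2}^2\frac{dz}{|z|^3}\\
&\gtrsim\int s^{-2}\ln(1+s^2|\xi|^2)\,|\widehat{\chi h}|^2d\xi .
\end{align*}
By concavity, $s^{-2}\ln(1+s^2|\xi|^2)\ge\mathfrak l(\xi)^2$.

{\it Step 2: The symbol $m$.} Keep only $|v_*|\le1$, and put $H=W_{k-3/2}h$. There $|z|\lesssim\jb{v'}$ and $|W'_{k-3/2}-W_{k-3/2}|\lesssim sW_{k-3/2}$. Hence, with $\psi=1_{B_1}$,
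\[
D_s(h)+|H|_{L^2}^2\gtrsim s^{-2}\iint\psi_*\,\E(H'-H)^2dvdv_* .
\]
By \cite[Section 5]{ADVW}, for $0\le\psi\in L^1$ and an integrable angular kernel $b\ge0$,
\[
\int b\,\psi_*(H'-H)^2d\sigma dvdv_*\gtrsim\int|\hat H(\xi)|^2\int b\Big(\frac\xi{|\xi|}\cdot\sigma\Big)\big(\hat\psi(0)-|\hat\psi(\xi^-)|\big)d\sigma d\xi,
\]
where $\xi^-=\frac12(\xi-|\xi|\sigma)$. Here $|\xi^-|=s|\xi|$ and $\hat\psi(0)-|\hat\psi(\xi^-)|\gtrsim\min(s^2|\xi|^2,1)$. Taking $b\,d\sigma=s^{-2}d\varphi\,d\nu^\ep$ finishes the proof.
\end{proof}

\section{Spectral gap estimate and linear decay}
Let $\cL^\ep u=Q^\ep(\mu,u)+Q^\ep(u,\mu)$. Let $\cL^\ep_\eta$ be the same operator with the kernel restricted to $|z|>\eta$, and let $L^\ep_\eta=-\mu^{-1/2}\cL^\ep_\eta\mu^{1/2}$. Denote by $\PP$ the $L^2_v$ projection onto $\mu^{1/2}\mathrm{span}\{1,v,|v|^2\}$, and put $\PP^\perp=I-\PP$.

Given $h$, set $\Psi=\mu_*^{1/2}h+\mu^{1/2}h_*$. Let $\Psi_\ell$ be its spherical harmonic component of degree $\ell$ in $z/|z|$, at fixed $v+v_*$ and $|z|$. Only even $\ell$ occur. The usual symmetrization and the Funk--Hecke formula give $\jb{L^\ep_\eta h,h}=\int\mathcal D_{s,\eta}(h)d\nu^\ep$, where
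\begin{equation}\label{leg}
\mathcal D_{s,\eta}(h)=\frac14\int_{|z|>\eta}(\Psi'-\Psi)^2\dm=4\pi\sum_{\ell\ge2}e_\ell(s)\iint_{|z|>\eta}\frac{\Psi_\ell^2}{|z|^3}\,dvdv_* .
\end{equation}
Here $e_\ell(s)=s^{-2}(1-P_\ell(1-2s^2))$ and $P_\ell$ is the Legendre polynomial. For $\ep,\eta>0$, the operator $L^\ep_\eta$ is thus bounded and nonnegative on $L^2$. Also $\cL^\ep_\eta$ is bounded on each $H^0_k$, by $W_k'\le W_k(W_k)_*$, Cauchy--Schwarz and Lemma \ref{rect}. These two bounds depend on $\ep$ and $\eta$.

\begin{lem}\label{gap}
There is $\eta_0>0$ such that $\jb{L^\ep_\eta h,h}\gtrsim|\PP^\perp h|^2_{0,-3/2}$, uniformly for $0<\ep\le1/2$ and $0<\eta\le\eta_0$.
\end{lem}
\begin{proof}
For $\ep\le\ep_0$, a small universal constant, this is contained in \cite[Theorem 3.1]{HZ}. On $1/2\le s\le1/\sqrt2$ we have $|P_\ell(1-2s^2)|<1$ for $\ell\ge1$, and $P_\ell(1-2s^2)\to0$ uniformly as $\ell\to\infty$. So for $\ep_0\le\ep\le1/2$ we have $\int e_\ell\,d\nu^\ep\gtrsim1\gtrsim\int e_\ell\,d\nu^{\ep_0}$, uniformly in $\ell\ge2$. By \eqref{leg}, $L^\ep_\eta\gtrsim L^{\ep_0}_\eta$.
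\end{proof}

\begin{prop}\label{decay}
Let $u\in C^1([0,T];\Sw)$ satisfy \eqref{mom} at all times and solve $\pa_tu+v\cdot\na_xu=\cL^\ep u+\Sigma$. For $l\ge k_*$ and $q\in\mathbb N$, uniformly in $T$,
\begin{equation}\label{L}
\sup_{t\le T}\jb t^{2q}\|u\|^2_{0,l}\lesssim\|u(0)\|^2_{0,l+3q}+\int_0^T\jb t^{2q}\|\Sigma\|^2_{0,l+3q+2}\,dt .
\end{equation}
\end{prop}
\begin{proof}
It suffices to prove
\begin{equation}\label{L0}
\sup_{t\le T}\|u\|^2_{0,l}+\int_0^T\|u\|^2_{0,l-3/2}dt\lesssim\|u(0)\|^2_{0,l}+\int_0^T\|\Sigma\|^2_{0,l+3/2}dt .
\end{equation}
Indeed, apply \eqref{L0} to $\jb t^ju$ with weight $l+3(q-j)$, for $j=0,\dots,q$. The additional source $j\jb t^{j-1}u$ is controlled by the preceding step. Moreover $(\cL^\ep-\cL^\ep_\eta)u\to0$ in every $C([0,T];H^0_k)$ as $\eta\to0$. So we may prove \eqref{L0} with $\cL^\ep_\eta$ in place of $\cL^\ep$, uniformly for small $\eta$.

{\it Step 1: Splitting.} Write $L=L^\ep_\eta$, and take $C,\chi$ from \eqref{co} with $k=l$. Solve
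\begin{align*}
(\pa_t+v\cdot\na_x)u_1&=(\cL^\ep_\eta-C\chi^2)u_1+\Sigma,&u_1(0)&=u(0),\\
(\pa_t+v\cdot\na_x)h+Lh&=w:=C\chi^2\mu^{-1/2}u_1,&h(0)&=0,
\end{align*}
in $H^0_l$ and $L^2$ respectively. Both equations are bounded perturbations of free transport, and $u=u_1+\mu^{1/2}h$ by uniqueness. By \eqref{co}, $u_1$ satisfies \eqref{L0}. It remains to show that
\begin{equation}\label{hb}
\sup_{t\le T}\|h\|_{0,0}^2+\int_0^T\|h\|^2_{0,-3/2}dt\lesssim\int_0^T\|u_1\|^2_{0,l-3/2}dt .
\end{equation}

{\it Step 2: The macroscopic part.} The Fourier coefficients in $x$ satisfy
\begin{equation}\label{en}
\tfrac{d}{dt}|h_n|_{L^2}^2+2\jb{Lh_n,h_n}\le2|w_n|_{0,3/2}|h_n|_{0,-3/2}.
\end{equation}
For $n=0$, \eqref{mom} gives $|\PP h_0|_{L^2}\lesssim\|u_1\|_{0,4}$. For $n\ne0$ let $V=v\cdot n/|n|$, let $\PP_0$ be the projection onto $\mu^{1/2}$, and set
\[
\mathcal K=\PP V\PP^\perp-\PP^\perp V\PP+\delta(\PP_0V\PP-\PP V\PP_0).
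\]
This operator is antisymmetric, and its range consists of polynomials of degree at most three times $\mu^{1/2}$. For $f=(a+b\cdot v+d(|v|^2-3)/2)\mu^{1/2}$,
\[
\jb{\mathcal KVf,f}=|\PP^\perp Vf|_{L^2}^2+\delta\big((a+d)\bar a-|b\cdot n|^2/|n|^2\big),\qquad|\PP^\perp Vf|_{L^2}^2\gtrsim|b|^2+|d|^2 .
\]
For a small fixed $\delta$, the real part is $\gtrsim|f|^2_{L^2}$. For a fixed Schwartz function $e$ we have $|\jb{Lh_n,e}|^2\le\jb{Le,e}\jb{Lh_n,h_n}\lesssim\jb{Lh_n,h_n}$. With Lemma \ref{gap} this gives
\[
\tfrac d{dt}|n|^{-1}\jb{i\mathcal Kh_n,h_n}\ge c|\PP h_n|_{L^2}^2-C\jb{Lh_n,h_n}-C|w_n|_{L^2}^2 .
\]
Subtract a small multiple of this from \eqref{en}, use Lemma \ref{gap} again and sum over $n$. This proves \eqref{hb}.
\end{proof}

\section{Upper bound estimate}
\begin{prop}\label{upper}
For $k\ge2$,
\begin{gather*}
|Q_s(g,h)|_{0,k}\lesssim|g|_{0,k}|h|_{2,k},\qquad|(Q_s-Q^0)(g,h)|_{0,k}\lesssim s|g|_{0,k}|h|_{3,k},\\
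|Q_s(g,h)|_{-4,0}\lesssim|g|_{0,2}|h|_{0,2}.
\end{gather*}
\end{prop}
\begin{proof}
{\it Step 1.} For $j=2,3$ and $0<\tau\le1$ we claim that
\begin{equation}\label{Tj}
s^2\int|z|^j|g_*'\,H(v_\tau)\,W_k(v)f(v)|\dm\lesssim|g|_{0,k}|H|_{0,k}|f|_{L^2}.
\end{equation}
Since $|z|\le\sqrt2|v_\tau-v_*'|$, we have $W_k(v)\lesssim W_k(v_\tau)+(\tau s)^kW_k(v_*')$. The first part is covered by \eqref{basic}. For the second use Cauchy--Schwarz with weight $|H(v_\tau)|$, and Lemma \ref{rect} for $(v_\tau,v_*')$ and $(v_\tau,v)$. As $|v-v_\tau|=\tau s|z|$, the result is $(\tau s)^{k-j/2}N_j(H)|g|_{0,k}|f|_{L^2}$. This proves \eqref{Tj}.

{\it Step 2.} Use the last expression in \eqref{weak}. Given $v$ and $w=v_*'$, the vector $y=v'-v$ is uniform on the circle of radius $(s/\bar s)|v-w|$ orthogonal to $v-w$. So $y$ has mean zero and $y\otimes y$ has mean $\frac12(s/\bar s)^2|v-w|^2\Pi(v-w)$.

Expanding $h'-h$ with a second order remainder, \eqref{Tj} with $j=2$ gives the first bound. With a third order remainder, the quadratic term gives exactly $\bar s^{-2}A[g]:\na^2h$. Then \eqref{Tj} with $j=3$ gives the second bound, since $\bar s^{-2}-1$ and $\kappa_s-16\pi^2$ are $O(s^2)$.

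{\it Step 3.} As $\E(v'-v)=-s^2z$, we have $|\E(f'-f)|\lesssim s^2(|z|+|z|^2)|f|_{4,0}$. The first expression in \eqref{weak} and Young's inequality give the third bound.
\end{proof}

The product maps $H^\varsigma_x\times H_x^{7/4-\varsigma}$ into $L^2_x$ for $0\le\varsigma\le7/4$. Also $Q_s$ commutes with translations in $v$, so Leibniz's rule holds in $(x,v)$. Thus for $k\ge2$ and $N\ge2$,
\begin{gather}
\|Q^\ep(g,h)\|_{0,k}\lesssim\|g\|_{\varsigma,k}\|h\|_{r-\varsigma,k},\qquad\|Q^\ep(g,h)\|_{N,k}\lesssim\|g\|_{N,k}\|h\|_{N+2,k},\label{U}\\
\|\cR^\ep(g,h)\|_{N,k}+\ep^{-1}\|(\cR^\ep-\cR)(g,h)\|_{N,k}\lesssim\|g\|_{N,k}\|h\|_{N+3,k}.\label{Rb}
\end{gather}

\section{Commutator estimates}
In this section $Q=Q^\ep$, $k\ge k_*$ and $W=W_k$.

\subsection{A commutator estimate without dissipation}
\begin{prop}\label{comm}
For $N\ge4$ and $|\alpha|\le N$,
\[
|([\pa^\alpha,Q(g,\cdot)]u,W^2\pa^\alpha u)|\lesssim\big(\|g\|_{r,k}\|u\|_{N,k}+\|g\|_{N,k}\|u\|_{r,k}\big)\|u\|_{N,k}.
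\]
\end{prop}
\begin{proof}
{\it Step 1: Estimates in $v$.} Lemma \ref{canc} gives
\begin{align*}
\jb{Q_s(g,h),h}&=-\frac12\int g_*(h'-h)^2\dm+\frac{\kappa_s}2\int gh^2dv,\\
\jb{Q_s(g,h),f}-\jb{Q_s(g,f),h}&=\int(g_*'-g_*)(h'-h)f\dm+\kappa_s\int ghf\,dv .
\end{align*}
Write the differences as integrals of gradients and apply \eqref{basic}. We get
\begin{gather}
|\jb{Q(g,h),h}|\lesssim|g|_{0,1}|h|^2_{1,0},\label{c1}\\
|\jb{Q(g,h),f}-\jb{Q(g,f),h}|\lesssim|g|_{1,1}|h|_{1,0}|f|_{L^2},\label{c2}\\
|\jb{Q(g,h),f}|\lesssim|g|_{1,1}|h|_{1,0}|f|_{1,0},\label{c3}
\end{gather}
the last by polarization. Next,
\[
\jb{WQ_s(g,h)-Q_s(g,Wh),f}=\int g_*'(W-W')(h'-h)f\dm+\int g_*'(W-W')hf\dm .
\]
For all $\tau,\tau'$ we have $\jb{v_{\tau'}}\lesssim\jb{v_\tau}\jb{v_*'}$. Hence $|W-W'|\lesssim s|z|W_{k-1}(v_\tau)W_{k-1}(v_*')$ for every $\tau$. Given $(v,v_*')$, the mean of $W-W'$ is $O(s^2|z|^2W_{k-2}(v)W_{k-2}(v_*'))$. So \eqref{basic} with $j=2$ yields
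\begin{equation}\label{c4}
|WQ(g,h)-Q(g,Wh)|_{L^2}\lesssim|g|_{0,k}|h|_{1,k}.
\end{equation}

{\it Step 2: One derivative on $g$.} Let $\pa$ be a first order derivative in $x$ or $v$. We claim that
\begin{equation}\label{ole}
|(Q(f,h),W^2\pa h)|\lesssim\|f\|_{r-1,k}\|h\|^2_{1,k}.
\end{equation}
Note that $\sup_x(|f|_{1,k}+|\na_xf|_{0,k})\lesssim\|f\|_{r-1,k}$. Put $H=Wh$. By \eqref{c4} and \eqref{c3}, we may replace the left side by $|(Q(f,H),\pa H)|$. Integration by parts gives
\[
(Q(f,H),\pa H)+(Q(f,\pa H),H)=-(Q(\pa f,H),H).
\]
The right side is controlled by \eqref{c1}, and the difference of the two terms on the left by \eqref{c2}. This proves \eqref{ole}. It handles the Leibniz terms $Q(\pa^\beta g,\pa^{\alpha-\beta}u)$ with $|\beta|=1$.

{\it Step 3: At least two derivatives on $g$.} For $|\beta|\ge2$ let $n=\max(|\beta|,r)\in[r,N]$. By \eqref{U} with $\varsigma=n-|\beta|$,
\[
\|Q(\pa^\beta g,\pa^{\alpha-\beta}u)\|_{0,k}\lesssim\|g\|_{n,k}\|u\|_{N+r-n,k}.
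\]
Interpolation and Young's inequality conclude the proof.
\end{proof}

\subsection{Commutators with the Maxwellian}
\begin{prop}\label{commu}
Fix a Schwartz function $\psi(v)$. For every $\eta>0$,
\[
|\jb{Q(\psi,h),W^2f}|\le\min\big\{C|h|_{1,k+11},\ \eta[\na h]_{k-3/2}+C_\eta|h|_{0,k+11}\big\}\,[f]_{k-3/2}.
\]
\end{prop}
\begin{proof}
Put $\tilde h=W_{k-3/2}h$, $\tilde f=W_{k-3/2}f$ and $H=W_6\tilde h$. By symmetry,
\[
\jb{Q_s(\psi,h),W^2f}=-\frac12\int(\psi_*'h'-\psi_*h)\big((W^2f)'-W^2f\big)\dm .
\]
The quantity $e=(1+|v|^2+|v_*|^2)^{1/2}$ changes by a bounded factor along $(v_\tau,v_{*\tau})$. The function $\psi(v_*)W_{-k-9/2}(v)$ and its gradient are $O(e^{-k-9/2})$. The function $W_{k+3/2}(v)$ and its gradient are $O(e^{k+3/2})$. Since $e\gtrsim\jb z$, the integrand is bounded by a multiple of
\[
\jb z^{-3}\big(|H'-H|+s|z||H|\big)\big(|\tilde f'-\tilde f|+s|z||\tilde f|\big).
\]
By Lemma \ref{rect} we may replace $v'$ by $v+sz$. Now
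\[
|e^{isz\cdot\xi}-1|+s|z|\lesssim s\min\{\jb zm_s,\,|z|\jb\xi\}\le s\big(|z|\jb z\jb\xi m_s\big)^{1/2},
\]
and $|z|^{-5/2}\jb z^{-3/2}$ is integrable. By Plancherel's theorem,
\[
|\jb{Q_s(\psi,h),W^2f}|\lesssim|(\jb Dm_s(D))^{1/2}H|_{L^2}\,|m_s(D)\tilde f|_{L^2}.
\]
Integration against $\nu^\ep$ gives the bound $|M(D)^{1/2}H|_{L^2}[f]_{k-3/2}$, with $M=\jb\xi m$. As $M\le\jb\xi^2$, the first estimate follows.

Since $W_6$ is a polynomial and $|\na^jM|\lesssim M$, Leibniz's rule gives $|W_{-6}M(D)W_6\tilde h|_{L^2}\lesssim|M(D)\tilde h|_{L^2}$. Therefore
\[
|M(D)^{1/2}H|_{L^2}^2\lesssim|M(D)\tilde h|_{L^2}|W_{12}\tilde h|_{L^2}\lesssim\big([\na h]_{k-3/2}+|h|_{0,k}\big)|h|_{0,k+11},
\]
which gives the second estimate.
\end{proof}

\section{Energy estimate and asymptotic formula}
\subsection{Estimate for the linear equation}
In this subsection $u$ is $C^1$ in time with values in $\Sw$ and solves
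\begin{equation}\label{lin}
\pa_tu+v\cdot\na_xu=Q^\ep(\mu+g,u)+Q^\ep(u,\mu)+S,\qquad\mu+g\ge0 .
\end{equation}
We take $N\ge4$ and $k\ge k_*$, and set
\[
\cN=\big(\|g\|_{r,k}\|u\|_{N,k}+\|g\|_{N,k}\|u\|_{r,k}+\|S\|_{N,k}\big)\|u\|_{N,k}.
\]
Without any smallness, \eqref{co}, \eqref{U} and Proposition \ref{comm} give
\begin{align}
\tfrac d{dt}\|u\|^2_{0,k}&\lesssim\|u\|^2_{0,0}+\big(\|g\|_{r,3}\|u\|_{0,k}+\|S\|_{0,k}\big)\|u\|_{0,k}\label{W}\\
&\qquad+\min\{\|g\|_{r,k}\|u\|_{0,2},\,\|g\|_{0,k}\|u\|_{r,2}\}\,\|u\|_{0,k},\notag\\
\tfrac d{dt}\|u\|^2_{N,k}&\lesssim\|u\|^2_{N,k}+\cN.\label{E}
\end{align}

For large times we need more. Let $E_j=\sum\|\pa^\alpha u\|^2_{0,k}$, summed over the derivatives of order $N$ containing exactly $j$ derivatives in $v$. Let $E_j^-$ be the same sum with weight $k-3/2$. Put $E_{-1}=0$ and
\[
\mathcal B=\|u\|_{N-1,k+11}\big(\|u\|_{N,k}+\|u\|_{N-1,k+11}\big).
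\]

\begin{lem}\label{top}
If $\|g\|_{L^\infty}\le\delta_k$, there are quadratic forms $I_j(u)$ with $|I_j|\lesssim\mathcal B$ such that
\begin{equation}\label{H}
\tfrac d{dt}(E_j+I_j)+cE_j^-\le C(E_{j-1}E_j)^{1/2}+C(\mathcal B+\cN),\qquad0\le j\le N .
\end{equation}
\end{lem}
\begin{proof}
{\it Step 1: Energy estimate.} Apply $\pa^\alpha$ to \eqref{lin} and test with $W_k^2\pa^\alpha u$. Theorem \ref{coer} applies to $Q^\ep(\mu+g,\pa^\alpha u)+Q^\ep(\pa^\alpha u,\mu)$. The transport commutator gives $(E_{j-1}E_j)^{1/2}$. The commutator with $g$ and the source give $\cN$. The terms $Q^\ep(\pa^{\alpha-\beta}u,\pa^\beta\mu)$ with $\beta\ne0$ give $\mathcal B$, by \eqref{U}.

To $Q^\ep(\pa^\beta\mu,\pa^{\alpha-\beta}u)$ apply Proposition \ref{commu}, using the first bound if $|\beta|\ge2$ and the second if $|\beta|=1$. In the latter case $\na_v\pa^{\alpha-\beta}u$ again belongs to the sum $E_j$, so it is absorbed for small $\eta$. With $U_\alpha=\chi\pa^\alpha u$ we obtain
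\begin{equation}\label{H1}
\tfrac d{dt}E_j+cE_j^-+c\sum_\alpha\|\mathfrak l(D_v)U_\alpha\|_{L^2}^2\le C_1\sum_\alpha\|U_\alpha\|_{L^2}^2+C(E_{j-1}E_j)^{1/2}+C(\mathcal B+\cN).
\end{equation}

{\it Step 2: A multiplier.} Let $(n,\xi)$ be dual to $(x,v)$. Take $\zeta\in C_c^\infty(B_2)$ equal to one on $B_1$. For $\Lambda\ge2$ let $M$ be the Fourier multiplier
\[
M(n,\xi)=\frac{n\cdot\xi}{\jb n^2}\,\zeta(\xi/\Lambda).
\]
Then $n\cdot\na_\xi M\ge1-C1_{|\xi|\ge\Lambda}-\jb n^{-2}1_{|\xi|\le\Lambda}$, with $C$ independent of $\Lambda$. The transport operator becomes $\pa_t-n\cdot\na_\xi$. Hence, with $Z_\alpha=(\pa_t+v\cdot\na_x)U_\alpha$,
\begin{equation}\label{H2}
\tfrac d{dt}(MU_\alpha,U_\alpha)+\|U_\alpha\|_{L^2}^2\le\frac C{\ln\Lambda}\|\mathfrak l(D_v)U_\alpha\|_{L^2}^2+C_\Lambda\mathcal B+2\|MZ_\alpha\|_{L^2}\|U_\alpha\|_{L^2}.
\end{equation}
Since $|M|\le C_\Lambda\jb n^{-1}1_{|\xi|\le2\Lambda}$, we have $|(MU_\alpha,U_\alpha)|\le C_\Lambda\mathcal B$ and
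\[
\|MZ_\alpha\|_{L^2}\le C_\Lambda\big(\|u\|_{N-1,0}+\|(\pa_t+v\cdot\na_x)u\|_{H^{N-1}_xH^{-4}_v}\big).
\]
By the third bound of Proposition \ref{upper} and the tame product estimate in $x$, the last term of \eqref{H2} is at most $C_\Lambda(\mathcal B+\cN)$. Add $C_1$ times the sum of \eqref{H2} to \eqref{H1}, and fix $\Lambda$ large.
\end{proof}

\begin{prop}\label{high}
Let $l=k+11N$ and $q\ge N(4N+2)$, and put
\[
Y=\jb t^{-2N}\|u\|_{N,k},\qquad X=\jb t^q\|u\|_{0,l}.
\]
If $\|g\|_{L^\infty}\le\delta_k$ on $[0,T]$, then, uniformly in $T$,
\begin{equation}\label{HH}
\sup_{t\le T}Y^2\lesssim\|u(0)\|^2_{N,k}+\sup_{t\le T}X^2+\int_0^T\cN\,dt .
\end{equation}
\end{prop}
\begin{proof}
By interpolation, $\|u\|_{N-1,k+11}\lesssim\jb t^{-2N-2}Y^{1-1/N}X^{1/N}$. Thus $\mathcal B\le\jb t^{-2}(\eta Y^2+C_\eta X^2)$ for any $\eta>0$. Let $\mathcal Y=\sum_j\jb t^{-4j}E_j$. Then $Y^2\lesssim\mathcal Y+X^2$ and $\jb t^{-4j}(E_{j-1}E_j)^{1/2}\le\jb t^{-2}\mathcal Y$. Multiplying \eqref{H} by $\jb t^{-4j}$, summing and integrating, we get
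\[
\mathcal Y(t)\lesssim\|u(0)\|^2_{N,k}+\sup_{[0,t]}\mathcal B+\int_0^t\big(\jb\tau^{-2}\mathcal Y+\mathcal B+\cN\big)d\tau .
\]
Apply Gronwall's lemma and take $\eta$ small.
\end{proof}

We say that a quantity decays rapidly if it is $O(\jb t^{-q})$ for all $q$.

\begin{lem}\label{rapid}
Suppose that for every $k$ the norms $\|u\|_{N,k}$ and $\|g\|_{N,k}$ are $O(\jb t^{2N})$. Suppose that $\|u\|_{0,0}$ and $\|g\|_{0,0}$ decay rapidly, and that $S\in\cX^N$. Then $u\in\cX^N$. Each seminorm of $u$ is controlled by finitely many of the assumed bounds.
\end{lem}
\begin{proof}
By interpolation, all weighted norms of $u$ and $g$ of order less than $N$ decay rapidly. So do $\mathcal B$, $I_j$ and $\cN$, and \eqref{H} holds for large $t$. Splitting at $\jb v^3=\jb t^{1/2}$ gives
\[
E_j\le\jb t^{1/2}E_j^-+\jb t^{-p}\|u\|^2_{N,k+3p}\qquad\text{for all }p\ge0 .
\]
If $E_{j-1}$ decays rapidly, then $\frac d{dt}(E_j+I_j)+c\jb t^{-1/2}(E_j+I_j)$ is bounded above by a rapidly decaying function. So $E_j$ decays rapidly, and we conclude by induction on $j$.
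\end{proof}

\begin{prop}[Uniform stability]\label{stab}
Let $u\in C^1([0,\infty);\Sw)$ satisfy $u(0)=0$ and \eqref{mom} at all times, and solve \eqref{lin} with $S=Q^\ep(u,\tilde g)+\tilde S$. Assume $g,\tilde S\in\cX^N$ and $\tilde g\in\cX^{N+2}$. Then $u\in\cX^N$. Each seminorm of $u$ is bounded in terms of finitely many seminorms of $g,\tilde g,\tilde S$, uniformly in $\ep$.
\end{prop}
\begin{proof}
Fix $k$, and let $q=N(4N+2)$, $l=k+11N$ and $l'=l+3q+2$. After a controlled time we have $\|g\|_{L^\infty}\le\delta_k$. Up to that time, \eqref{E} and \eqref{U} bound $\|u\|_{N,2l'}$. We move the origin of time there.

Let $Z=Y+\|u\|_{0,2l'}$, so that $\|u\|_{2,l'}\lesssim\jb t^{2N}Z$ by interpolation. The source in Proposition \ref{decay} is $\Sigma=Q^\ep(g,u)+S$, and by \eqref{U},
\[
\|\Sigma\|_{0,l'}\lesssim(\|g\|_{2,l'}+\|\tilde g\|_{2,l'})\|u\|_{2,l'}+\|\tilde S\|_{0,l'}\le C\jb t^{-q-1}(1+Z).
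\]
Likewise $\cN$, and all terms on the right of \eqref{W} with weight $2l'$ except the first, are at most $C\jb t^{-2}(1+Z^2)$. Combining \eqref{L}, \eqref{W} and \eqref{HH},
\[
\sup_{t\le T}(X^2+Z^2)\le C+C\int_0^T\jb t^{-2}Z^2dt .
\]
By Gronwall's lemma $X$ and $Z$ are bounded. The same argument works for every $k\ge k_*$ and every larger integer $q$, so Lemma \ref{rapid} applies.
\end{proof}

\subsection{Global well-posedness and propagation of regularity}
\begin{proof}[Proof of Theorem \ref{T1}]
First let $F_0\in\Sw$, and let $F^\ep=\mu+f$ be the local solution of Lemma \ref{local}, with $f_0=F_0-\mu$. Then $f$ satisfies \eqref{mom}, and \eqref{lin} holds with $u=g=f$ and $S=0$.

{\it Step 1: A priori estimate.} In Proposition \ref{high} take $N=4$, $k=k_*$ and $q=500$. Put $l'=l+3q+2$, $K_1=16ql'$ and
\[
Z=\sup_{t\le T}\big(X+Y+\|f\|_{0,K_1}\big).
\]
Interpolation gives
\begin{equation}\label{mid}
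\|f\|_{r,k_*}\lesssim\|f\|_{4,k_*}^{15/16}\|f\|_{0,k_*}^{1/16}\le\jb t^{-23}Z,
\end{equation}
so that $\cN\lesssim\jb t^{-7}Z^3$. Also $\|f\|_{0,16l'}\le\|f\|_{0,0}^{1-1/q}\|f\|_{0,K_1}^{1/q}\le\jb t^{1-q}Z$. Hence by \eqref{U},
\begin{equation}\label{src}
\|Q^\ep(f,f)\|_{0,l'}\lesssim\|f\|_{0,l'}\|f\|_{r,l'}\lesssim\|f\|_{0,16l'}^{17/16}\|f\|_{4,0}^{15/16}\le\jb t^{-q-2}Z^2 .
\end{equation}
As long as $Z$ is small we have $\|f\|_{L^\infty}\le\delta_{k_*}$. Then \eqref{L}, \eqref{W} and \eqref{HH} give
\[
Z^2\lesssim\|f_0\|^2_{4,K_1}+Z^3+Z^4 .
\]
If $\|f_0\|_{4,K_1}<\delta_0$ with $\delta_0$ small, a continuity argument shows that the solution is global and that $Z\lesssim\|f_0\|_{4,K_1}$.

{\it Step 2: Weights and decay.} By \eqref{W}, \eqref{mid} and Gronwall's lemma, $\|f\|_{0,K}$ is bounded for every $K$. Suppose that $\|f\|_{0,0}=O(\jb t^{-q})$ for an integer $q\ge500$. The computation \eqref{src} then gives $\|Q^\ep(f,f)\|_{0,l'}=O(\jb t^{-q-2})$ for every $l'$. So \eqref{L} improves $q$ to $q+1$. Thus $\|f\|_{0,0}$ decays rapidly, and by interpolation so does $\|f\|_{r,k}$ for every $k$.

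{\it Step 3: Regularity.} Fix $N$ and $k$. By \eqref{mid}, $\|f\|_{L^\infty}\le\delta_k$ after a time depending only on $k$. Use \eqref{E} before that time and \eqref{HH} after it. Since $\cN=2\|f\|_{r,k}\|f\|^2_{N,k}$, Gronwall's lemma gives $\|f\|_{N,k}=O(\jb t^{2N})$. By Lemma \ref{rapid}, $f\in\cX^N$.

A given seminorm requires finitely many of these steps, hence only one norm $\|f_0\|_{N,K}$. All right sides are at least quadratic in $f$, so the bound carries the factor $\|f_0\|_{N,K}$. This proves (2). We set $k_0=k_*+1$ and $K_0=\max\{K_1,K(4,k_0,0)\}$.

{\it Step 4: General data and uniqueness.} Mollify and truncate $F_0$, and restore the normalization by a change $F\mapsto aF(x,bv+v_0)$ with $(a,b,v_0)\to(1,1,0)$. The resulting data converge in each $H^N_K$ which contains $F_0$. By compactness and \eqref{U}, a subsequence of the solutions converges to a solution with the stated bounds.

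The difference $u$ of two nonnegative solutions $F,\tilde F\in L^\infty_{loc}H^4_{k_0}$ solves \eqref{lin} with $g=F-\mu$ and $S=Q^\ep(u,\tilde F-\mu)$. Estimate \eqref{W} with $k=k_*$ extends to this class by density. With \eqref{U} it gives $\frac d{dt}\|u\|^2_{0,k_*}\le C\|u\|^2_{0,k_*}$, so $u=0$.
\end{proof}

\subsection{Large data and asymptotic expansion}
\begin{proof}[Proof of Theorem \ref{T2}(1) and (2)]
{\it Step 1: Global existence.} Data satisfying \eqref{small} are admissible by Theorem \ref{T1}. Homogeneous data are admissible by Proposition \ref{hom}.

Let $F_0$ be admissible, and fix $T$ with $\|F^0(T)-\mu\|_{4,K_0}<\delta_0/2$. Let $\tilde F^\ep$ be the local solution with a normalized datum $\tilde F_0\in\Sw$. By \eqref{R}, $u=\tilde F^\ep-F^0$ solves \eqref{lin} with
\[
g=F^0-\mu+u,\qquad S=Q^\ep(u,F^0-\mu)+\lambda\cR^\ep(F^0,F^0).
\]
By \eqref{E}, \eqref{U} and \eqref{Rb}, $y=\|u\|_{4,K_0}$ satisfies $y'\le C(y+y^2+\lambda)$ for $t\le T$, with $C$ depending only on $F^0$. If $y(0)$ and $\ep\ge0$ are small, then $\tilde F^\ep$ exists up to time $T$ and $y(T)<\delta_0/2$. Theorem \ref{T1} applies from time $T$ on.

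Taking $\ep=0$ completes the proof of (1). Taking $\tilde F_0=F_0$ shows that $F^\ep-\mu$ is bounded in every $\cX^N$ for $0\le\ep\le\ep_1$. Under \eqref{small} this holds with $\ep_1=1/2$, directly by Theorem \ref{T1}.

{\it Step 2: Induction on $J$.} Suppose that $F^{(1)},\dots,F^{(J)}$ have been constructed, lie in every $\cX^N$ and satisfy \eqref{mom}. Put
\[
P=\sum_{j\le J}\lambda^jF^{(j)},\qquad u^\ep=\lambda^{-J-1}(F^\ep-P).
\]
By \eqref{R} and \eqref{corr}, $u^\ep$ is as in Proposition \ref{stab}, with $g=F^\ep-\mu$, $\tilde g=P-\mu$ and
\begin{align*}
\tilde S&=\sum_{\substack{i,j\le J\\i+j>J}}\lambda^{i+j-J-1}Q^0(F^{(i)},F^{(j)})+\sum_{\substack{i,j\le J\\i+j\ge J}}\lambda^{i+j-J}\cR(F^{(i)},F^{(j)})\\
&\qquad+\lambda^{-J}(\cR^\ep-\cR)(P,P).
\end{align*}
All the operators vanish on $(\mu,\mu)$, and $\ep\lambda^{-J}$ is bounded. So $\tilde S$ is bounded in every $\cX^N$, by \eqref{U} and \eqref{Rb}. Hence $u^\ep$ is bounded in every $\cX^N$, which is \eqref{exp}.

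By the equation, $\pa_tu^\ep$ is bounded too. So along a sequence $\ep\to0$, $u^\ep$ converges in $\Sw$, locally uniformly in time. Since $\ep\lambda^{-J}\to0$, the limit solves \eqref{corr} with $n=J+1$. It inherits the bounds and \eqref{mom}, and it is unique by \eqref{W}. This closes the induction.

{\it Step 3: Count of derivatives.} Assume \eqref{small}. Bounding $u^\ep$ and $F^{(J+1)}$ in $\cX^N$ used $F^\ep-\mu$ in $\cX^N$, and $F^0-\mu,F^{(1)},\dots,F^{(J)}$ in $\cX^{N+3}$, with finitely many seminorms each time. By induction and Theorem \ref{T1}(2), one norm $\|F_0\|_{N+3J+3,K}$ suffices. The approximation in Step 4 of the proof of Theorem \ref{T1}, applied also to the correctors, removes the assumption $F_0\in\Sw$.
\end{proof}

\subsection{Exact order of the error}
\begin{proof}[Proof of Theorem \ref{T2}(3)]
The limit follows from \eqref{exp} with $J=1$. We must show that $F^{(1)}\not\equiv0$. Write $F=F^0=\mu+f$ and $h=\mu^{-1/2}f$. We may assume $\vartheta<1$.

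{\it Step 1: $h\in\cX^N$ for all $N$.} We have $Q^0(F,\mu^\vartheta)=\mu^\vartheta\,\Xi[F]$, where
\[
\Xi[F]=\vartheta^2A[F]v\cdot v-\vartheta\operatorname{tr}A[F]+16\pi^2F .
\]
Since $Q^0(\mu,\mu)=0$,
\[
\Xi[\mu]=-\vartheta(1-\vartheta)\operatorname{tr}A[\mu]+16\pi^2(1-\vartheta^2)\mu,
\]
which is negative outside a ball $B_\rho$. Since $\Pi(v-w)v=\Pi(v-w)w$, we have $|\Xi[f]|\le C_1\|f\|_{4,3}$, which is integrable in time. Thus
\[
C_2\exp\Big(C_1\int_0^t\|f\|_{4,3}\,d\tau\Big)\mu^\vartheta
\]
is a supersolution for $\pa_t+v\cdot\na_x-Q^0(F,\cdot)$ in $|v|>\rho$. For large $C_2$ it dominates $F$ at $t=0$ and on $|v|\le\rho$. The maximum principle gives $F\le C\mu^\vartheta$ for all times. All derivatives of $f$ are bounded and decay rapidly in time. As $\vartheta>1/2$, interpolation on unit balls proves the claim.

{\it Step 2: Testing with $\phi=\mu^{-1/2}h$.} By \eqref{weak}, $\jb{Q_s(G,H),\phi}=\iint G_*H\,T_s\phi\,dvdv_*$, where $T_s\phi=8\pi s^{-2}|z|^{-3}\E(\phi'-\phi)$. We have
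\[
\E(v'-v)=-s^2z,\qquad\E(v'-v)^{\otimes2}=\tfrac12s^2\bar s^2|z|^2\Pi(z)+s^4z\otimes z,
\]
and $|v_\tau|^2\le|v|^2+|v_*|^2$. So by Taylor's formula $T_0=\lim_{s\to0}T_s$ exists, and
\[
|T_0\phi|+s^{-1}|(T_s-T_0)\phi|\lesssim(1+|z|^{-2})(\mu\mu_*)^{-1/2}\|h\|_{7,3}.
\]
This bound is uniform under smooth truncation of $\phi$. With Step 1, it justifies the use of $\phi$ as a test function for $Q_s(F,F)$, $Q^0(F,F)$ and $\cR(F,F)$.

Let $\mathcal D_s=\int\mathcal D_{s,0}(h)dx$, as in \eqref{leg}, and $\mathcal D_0=\lim_{s\to0}\mathcal D_s$. With $Q_0=Q^0$ and $\Gamma_s=(Q_s(f,f),\phi)$ we get
\begin{equation}\label{test}
(Q_s(F,F),\phi)=-\mathcal D_s+\Gamma_s,\qquad|\Gamma_0|+s^{-1}|\Gamma_s-\Gamma_0|\lesssim\|h\|^3_{7,3}\le Cy^{5/2}.
\end{equation}
Here $y=\|h\|_{L^2}$, and the last inequality follows from Step 1 by interpolation.

Since $|P_\ell'|\le\ell(\ell+1)/2$ on $[-1,1]$, we have $e_\ell(s)\le\ell(\ell+1)=e_\ell(0)$. For $s^2\ge2/5$ and $\ell\ge2$ we even have $e_\ell(s)\le5\le\frac56e_\ell(0)$. Hence
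\begin{equation}\label{pos}
\int_0^{1/\sqrt2}(\mathcal D_0-\mathcal D_s)\frac{ds}s\gtrsim\mathcal D_0\ge0 .
\end{equation}

{\it Step 3: Conclusion.} Suppose $F^{(1)}\equiv0$. Then $\cR(F,F)\equiv0$ by \eqref{corr}. By \eqref{R} and \eqref{test},
\[
\int_0^{1/\sqrt2}(\mathcal D_0-\mathcal D_s)\frac{ds}s+(\ln\sqrt2)\,\mathcal D_0\le Cy^{5/2}.
\]
By \eqref{pos}, $\mathcal D_0\le Cy^{5/2}$. The Landau equation now gives
\[
\tfrac12\tfrac d{dt}y^2=-\mathcal D_0+\Gamma_0\ge-Cy^{5/2}.
\]
Since $y(0)>0$, it follows that $y(t)\ge c\jb t^{-2}$. This contradicts Step 1.
\end{proof}

\section{Appendix}
\begin{lem}\label{local}
Let $0\le\ep\le1/2$ and $0\le F_0\in\Sw$. Then \eqref{eq} has a nonnegative solution in $C^1([0,T];\Sw)$, where $T>0$ depends only on an upper bound for $\|F_0\|_{4,k_*}$.
\end{lem}
\begin{proof}
Let $\ep>0$ and $0\le G\in C([0,T];\Sw)$. The equation
\[
\pa_tu+v\cdot\na_xu=Q^\ep(G,u),\qquad u(0)=F_0,
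\]
is \eqref{lin} with $S=-Q^\ep(u,\mu)$. By \eqref{weak} and \eqref{basic} with $j=1$, $Q^\ep(G,\cdot)$ maps $H^{N+1}_k$ into $H^N_k$, with a norm depending on $\ep$. So after adding $\eta\Delta_{x,v}u$ the problem is solvable in $\Sw$ by contraction. Estimate \eqref{E} holds uniformly in $\eta\le1$, and we let $\eta\to0$.

The solution is nonnegative. Indeed, by \eqref{weak}, $Q^\ep(G,u)\ge(\int\kappa_sd\nu^\ep)\,Gu$ at a minimum point of $u$, so the maximum principle applies.

Now iterate $G\mapsto u$, starting from $F_0$. By \eqref{E} the iterates $F_n$ are bounded in $H^4_{k_*}$ on an interval $[0,T]$ as stated. On this interval \eqref{W} is a linear inequality for the norms $\|F_n\|_{0,K}$, which are therefore bounded for every $K$. By interpolation so are all $\|F_n\|_{r,k}$. Then \eqref{E} is linear for $\|F_n\|_{N,k}$, so the sequence is bounded in $\Sw$.

By \eqref{W} and \eqref{U}, $d_n=\|F_{n+1}-F_n\|_{0,k_*}$ satisfies $d_n'\le C(d_n+d_{n-1})$ and $d_n(0)=0$. So the sequence converges. All bounds are uniform in $\ep$, and the case $\ep=0$ follows by compactness and \eqref{Rb}.
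\end{proof}

For the homogeneous Landau--Coulomb equation we use two published results.
\begin{itemize}
\item[(a)] \cite[Theorem 1.1]{GS}: the Fisher information $\int|\na F|^2/F$ is nonincreasing along smooth, rapidly decaying, nonnegative solutions. It is finite for nonnegative Schwartz functions; see \cite[Section 2]{GS}.
\item[(b)] \cite[Theorem 2(i)]{CDH}: a global weak solution whose datum is normalized, has finite entropy and lies in $L^1_\ell$, $\ell>19/2$, satisfies $\int F\ln(F/\mu)\le C_\beta\jb t^{-\beta}$ for $0<\beta<\frac{2\ell^2-25\ell+57}{9(\ell-2)}$.
\end{itemize}
The next proposition puts them in the form we need.

\begin{prop}\label{hom}
Every normalized $F_0\in\Sw$ which is independent of $x$ is admissible.
\end{prop}
\begin{proof}
By uniqueness, the maximal Landau solution $F$ is independent of $x$. By (a) and Sobolev's inequality, $|F|_{L^3}\le C$.

For a unit vector $e$,
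\[
A[F](v)e\cdot e=2\pi\int|v-w|^{-3}\operatorname{dist}(w,v+\R e)^2F(w)\,dw .
\]
Half of the mass of $F$ lies in a fixed ball. By the $L^3$ bound, a thin tube in that ball carries at most a quarter of the mass. Hence $A[F]\ge c\jb v^{-3}$.

The symmetrized weak form gives, for $l\ge2$,
\[
\frac d{dt}\int FW_l\,dv\lesssim\iint FF_*|z|^{-1}W_{l-2}\,dvdv_*\le C\int FW_{l-2}\,dv .
\]
So every moment grows at most polynomially in time.

Consider a time interval on which all moments are bounded. Then so are all $|F|_{0,l}$, by the $L^3$ bound. Put $X=1+|F|_{N+1,-3/2}$. Interpolation gives $|F|_{n,l}\le CX^{n/(N+1)}$ for $0\le n<N+1$ and all $l$. Also $|\na^iA[F]|_{L^\infty}\lesssim N_1(\na^{i-1}F)\lesssim|F|_{i-1/4,0}$ for $i\ge1$. From the divergence form $\pa_tF=\na\cdot(A[F]\na F-F\operatorname{div}A[F])$ we get
\[
\frac d{dt}|F|^2_{N,0}+cX^2\le C+CX\sum_{i=1}^{N+1}|F|_{i-1/4,0}|F|_{N+1-i,3/2}\le CX^{2-\frac1{4(N+1)}}.
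\]
Since $|F|_{N,0}\le CX$, it follows that $|F|_{N,0}$ is bounded, independently of the length of the interval. So $F$ is bounded in $\Sw$ there.

Applied to bounded intervals, this and Lemma \ref{local} show that $F$ is global. By (b) and Pinsker's inequality, $|F-\mu|_{L^1}$ decays rapidly. Interpolating with the polynomial growth of higher moments, all moments are bounded on $[0,\infty)$. Thus $F$ is bounded in $\Sw$ on $[0,\infty)$ and tends to $\mu$ in $L^1$, hence in $\Sw$.
\end{proof}

\end{document}
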